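\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\title{\bfseries Long geometric progressions in distance sets and Lehmer's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d$ be odd, and let $M_{k,d}(p)$ be the largest size of a subset of $\F_p^d$ whose distance set contains no $k$-term geometric progression. For every prime $p$ and every $3\le k\le\log p$, we prove that
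\[
 p^{\frac{d+1}{2}-\frac{C(\log k)^3}{k}}\le M_{k,d}(p)\le4p^{\frac{d+1}{2}-\frac1k},
\]
with $C$ absolute. The saving over the Erd\H{o}s--Falconer exponent is therefore $k^{-1+o(1)}$. Lehmer's conjecture on Mahler measures removes the factor $(\log k)^3$, and removing it by any method would improve Dobrowolski's bound towards that conjecture. If the distance set is only asked to contain $99\%$ of a progression, the bound without this factor is equivalent to Lehmer's conjecture.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime. The distance set of $E\subset\F_p^d$ is
\[
 \Delta(E)=\{(x_1-y_1)^2+\cdots+(x_d-y_d)^2:x,y\in E\}.
\]
By a theorem of Iosevich and Rudnev~\cite{IR}, every element of $\F_p$ is a distance once $d\ge2$ and $|E|\ge Cp^{\frac{d+1}2}$. When $d$ is odd, no smaller exponent guarantees even a positive proportion of the distances~\cite{HIKR}. When $d$ is even, the exponent for a positive proportion is now known to be $\frac d2$~\cite{PSTX}.

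Pham, Tran, and Xue~\cite{PTX} recently proposed looking for patterns in $\Delta(E)$ below these thresholds. They treated geometric progressions with three terms, and asked in \cite[Section~5.4]{PTX} about longer ones. We answer their question asymptotically in the length. It is useful to allow partial containment as well.

\begin{definition}
A \emph{$k$-term geometric progression} is a set of $k$ distinct elements $y,yt,\dots,yt^{k-1}$ with $y,t\in\F_p^\times$. For $0<\beta\le1$, let $M^\beta_{k,d}(p)$ be the largest size of a set $E\subset\F_p^d$ such that every $k$-term geometric progression has fewer than $\beta k$ terms in $\Delta(E)$. Put $M_{k,d}(p)=M^1_{k,d}(p)$.
\end{definition}

\begin{question}
For odd $d$, how much smaller than $p^{\frac{d+1}2}$ is $M_{k,d}(p)$?
\end{question}

For three terms and large $p$, it is shown in \cite{PTX} that
\[
 p^{\frac{d+1}2-\frac{19}{26}}\le M_{3,d}(p)\ll p^{\frac{d+1}2-\frac9{25}}.
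\]
The lower bound also applies to longer progressions, but it leaves room for a power saving independent of the length. Our main theorem finds the saving up to a power of $\log k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every odd $d\ge1$, every prime $p$, every integer $k$ with $3\le k\le\log p$, and every $0<\beta\le1$,
\[
 p^{\frac{d+1}2-\frac{C(\log k)^3}{\beta k}}\le M^\beta_{k,d}(p)\le4p^{\frac{d+1}2-\frac1k}.
\]
\end{theorem}

Thus, for small $\varepsilon>0$ and large $p$, the longest progression forced by $|E|\ge p^{\frac{d+1}2-\varepsilon}$ has length $\varepsilon^{-1+o(1)}$. The range of $k$ is the natural one, since at $k=\log p$ the upper bound is a constant multiple of $p^{\frac{d+1}2}$. The substance of the theorem is the lower bound for large $k$. It does not improve the estimates of \cite{PTX} for $k=3$.

The remaining logarithmic factor has an arithmetic cause. The logarithmic Mahler measure of $P=a\prod_j(X-\tau_j)$ is $h(P)=\log|a|+\sum_j\log\max\{1,|\tau_j|\}$. Set
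\[
 \lambda(n)=\min\{h(P):P\in\Z[X],\ \deg P\le n,\ h(P)>0\}\le\log2.
\]
Lehmer's conjecture, which goes back to a question in~\cite{Lehmer}, asserts that $\inf_n\lambda(n)>0$. Up to the constant, the best known general estimate is that of Dobrowolski~\cite{Dob}:
\begin{equation}\label{eq:dob}
 \lambda(n)\gg\Bigl(\frac{\log\log n}{\log n}\Bigr)^3\qquad(n\ge3).
\end{equation}

\begin{theorem}\label{thm:lehmer}
Fix an odd $d\ge1$ and $0<\beta<1$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Lehmer's conjecture is true.
\item There is $C$ such that $M^\beta_{k,d}(p)\ge p^{\frac{d+1}2-\frac Ck}$ for all primes $p$ and all $3\le k\le\log p$.
\item There is $\alpha>0$ such that $M^\beta_{\lfloor\log p\rfloor,d}(p)\ge\alpha p^{\frac{d+1}2}$ for all sufficiently large primes $p$.
\end{enumerate}
For $\beta=1$, we still have \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}, and \textup{(c)} implies $\lambda(n)\gg_\alpha1/\log n$ for all large $n$.
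\end{theorem}

Both theorems come from a statement about difference sets. Write
\[
 \omega(k)=\frac1{\lambda(k)}\log\frac2{\lambda(k)}.
\]
Then $\omega(k)\ll(\log k)^3$ by \eqref{eq:dob}, and $\omega$ is bounded under Lehmer's conjecture.

\begin{proposition}\label{prop:one}
Let $p$ be a prime and let $k\ge3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k\le\log p$ and $0<\gamma\le1$, there is $A\subset\F_p$ with
\[
 |A|\ge p^{1-\frac{C\omega(k)}{\gamma k}}
\]
such that every $k$-term geometric progression has fewer than $\gamma k$ terms in $A-A$. Here $C$ is absolute.
\item For each $0<\alpha\le1$ there is $C_\alpha$ with the following property. Let $P\in\Z[X]$ be monic and irreducible, of degree $n\le k$, with $h=h(P)>0$, and let $t\in\F_p^\times$ be a root of $P$. Suppose that $\frac1{2k}\le\eta\le\frac12$ and
\begin{equation}\label{eq:hyp}
 \log p\ge C_\alpha(hk+n\log k)\log\frac1\eta.
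\end{equation}
Then $t$ has multiplicative order greater than $2k$. Moreover, whenever $A\subset\F_p$ and $|A|\ge\alpha p$, there is $x\ne0$ such that $xt^i\in A-A$ for all but at most $\eta k$ indices $0\le i<k$.
\end{enumerate}
\end{proposition}

Ahmadi and Shparlinski~\cite{AS} gave size conditions that force long geometric progressions in sumsets. Part (i) limits all results of that kind, and for difference sets the limit is nearly attained.

\begin{corollary}\label{cor:diff}
For $3\le k\le\log p$, the largest size of a set $A\subset\F_p$ such that $A-A$ contains no $k$-term geometric progression lies between $p^{1-C(\log k)^3/k}$ and $p^{1-1/k}$.
\end{corollary}

Mahler measures have been connected with prime fields before. Konyagin~\cite{Kon} applied Dobrowolski's work to Gauss sums and to Waring's problem modulo $p$. Breuillard and Varj\'u~\cite{BV} reformulated Lehmer's conjecture in terms of the number of values taken modulo $p$ by polynomials with coefficients in $\{0,1\}$. Their theorem is the closest precedent we know for Theorem~\ref{thm:lehmer}. Dissociated subsets of multiplicative subgroups were studied by Shkredov~\cite{Shk}.

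\paragraph{Sketch of the proofs.}
The passage to dimension one is taken from \cite{PTX}. The upper bound is their injectivity argument with $k$ coordinates; a similar pigeonhole argument appears in~\cite{CRS}.

The set in Proposition~\ref{prop:one}(i) is a translate of a Bohr set with random frequencies. Sets defined by many characters were used by Ruzsa~\cite{Ruzsa} to avoid arithmetic progressions in sumsets. Our construction succeeds if every geometric progression has a large dissociated subset. To find one, we consider the lattice of integer polynomials of degree less than $j$ that vanish at the ratio $t$. It has a canonical dense sublattice, and these sublattices are compatible with multiplication by $X$. For some $j<2k$, the dense sublattice therefore spans the multiples of a single polynomial, whose Mahler measure bounds its determinant from below. Cyclotomic polynomials need a separate argument. The covering radius theorem of Regev and Stephens-Davidowitz~\cite{RS} then turns the determinant bound into a dissociated set.

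For part (ii), we show that a Bohr set whose frequencies are $k$ consecutive powers of $t$ has density at least about $e^{-hk}$. We then approximate the representation function of $A-A$ on a chain of such sets. This step combines Bourgain's regular Bohr sets~\cite{Bou}, the Fourier sampling of Croot, \L aba, and Sisask~\cite{CLS}, and a pigeonhole argument in the Wiener norm in the spirit of Green and Sanders~\cite{GS}.

\paragraph{Structure.}
In Section~\ref{sec:red} we derive the theorems and the corollary from Proposition~\ref{prop:one}. Its two parts occupy Sections~\ref{sec:i} and~\ref{sec:ii}. Section~\ref{sec:rem} records some extensions and open problems.

Logarithms are natural. Implied constants are absolute unless a subscript shows otherwise. We write $\|x\|$ for the distance from $x$ to $\Z$, and $e_p(x)=e^{2\pi ix/p}$. Finally, $(A-A)^2=\{(a-b)^2:a,b\in A\}$.

\section{Reduction to dimension one}\label{sec:red}

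We use the following two facts from \cite[Lemmas~2.2 and~2.3]{PTX}. Both are trivial when $m=0$.

\begin{lemma}[Pham--Tran--Xue]\label{lem:transfer}
Let $p\ge7$ and $d=2m+1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E\subset\F_p^d$ and $|E|\ge\alpha p^{m+1}$ with $\alpha>0$, there are $A\subset\F_p$ and $\kappa\in\F_p^\times$ with $|A|\ge\frac{\alpha}{2+\alpha}p$ and $\kappa(A-A)^2\subset\Delta(E)$.
\item If $A\subset\F_p$, there are $E\subset\F_p^d$ and $\kappa\in\F_p^\times$ with $|E|=p^m|A|$ and $\Delta(E)=\kappa(A-A)^2$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:diff}}

The condition $3\le k\le\log p$ gives $p\ge23$ and $k\le\frac{p-1}2$. Let $t$ be a primitive root, and suppose that $|A|>p^{1-1/k}$. The map
\[
 A^k\to\F_p^{k-1},\qquad(a_0,\dots,a_{k-1})\mapsto(a_{i+1}-ta_i)_{0\le i\le k-2},
\]
is not injective. Subtracting two tuples with the same image, we find $x\ne0$ with $xt^i\in A-A$ for $0\le i<k$. Together with Proposition~\ref{prop:one}(i) for $\gamma=1$, this proves Corollary~\ref{cor:diff}.

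Suppose now that $|E|\ge4p^{m+1-1/k}$. Since $p^{-1/k}<\frac12$, Lemma~\ref{lem:transfer}(i) gives a set $A$ with $|A|>p^{1-1/k}$. Hence $\Delta(E)$ contains the $k$ distinct elements $\kappa x^2t^{2i}$. This is the upper bound in Theorem~\ref{thm:main}.

For the lower bound, take $A$ from Proposition~\ref{prop:one}(i) with $\gamma=\beta/2$, and take $E$ from Lemma~\ref{lem:transfer}(ii). Suppose that a $k$-term progression $(yt^i)$ has at least $\beta k$ terms in $\Delta(E)=\kappa(A-A)^2$. At least $\beta k/2$ of their indices have the same parity. Let $i_0$ be the least of these, and write $yt^{i_0}=\kappa x^2$. For each such index $i_0+2j$ we have $(xt^j)^2\in(A-A)^2$, so $xt^j\in A-A$ by symmetry. As $t$ has order at least $k$, this contradicts the choice of $A$. Therefore
\begin{equation}\label{eq:lower}
 M^\beta_{k,d}(p)\ge p^{\frac{d+1}2-\frac{2C\omega(k)}{\beta k}},
\end{equation}
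and the bound $\omega(k)\ll(\log k)^3$ finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:lehmer}}

The case $\beta=1$ requires a prime of controlled size modulo which a given polynomial has a root. Chebyshev's method provides one.

\begin{lemma}\label{lem:prime}
Let $n$ be sufficiently large, and let $P\in\Z[X]$ be monic of degree $n$, with all complex roots of modulus less than $2$. Then $P$ has a root modulo some prime $p$ with $n^2\le\log p\le3n^3$.
\end{lemma}

\begin{proof}
Put $y=e^{n^2}$ and $H=\lceil y^2\rceil$. For integers $H<a\le2H$ we have $(H-2)^n\le|P(a)|\le e^{3n^3}$. It suffices to show that one of these values has a prime factor greater than $y$. Suppose not.

For each prime $\ell\le y$, extend the valuation $v_\ell$ to the splitting field of $P$. For each root $\tau$, discard one integer $a_0\in(H,2H]$ that maximizes $v_\ell(a_0-\tau)$. Every other $a$ satisfies $0\le v_\ell(a-\tau)\le v_\ell(a-a_0)$, and
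\[
 \sum_{a\ne a_0}v_\ell(a-a_0)\le v_\ell(H!)\le\frac H{\ell-1}.
\]
At most $ny$ integers are discarded in all. Summing $\log|P(a)|$ over the rest gives
\[
 (H-ny)\,n\log(H-2)\le nH\sum_{\ell\le y}\frac{\log\ell}{\ell-1}=nH(\log y+O(1)).
\]
The left side is $(2+o(1))nH\log y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lehmer}]
For every $0<\beta\le1$, (a) implies (b) by \eqref{eq:lower}, and (b) implies (c) with $\alpha=e^{-2C}$.

Assume (c), where we may take $\alpha\le1$. Let $P$ be irreducible of degree $n$ with $0<h=h(P)<\log2$. Its leading and constant coefficients are $\pm1$. We may thus assume that $P$ is monic, and its roots modulo any prime are nonzero. Let $p$ be a large prime for which $P$ has a root $t$, and put $k=\lfloor\log p\rfloor$. Set $\eta=\min\{1-\beta,\frac12\}$ if $\beta<1$, and $\eta=\frac1{2k}$ if $\beta=1$. Provided that $k\ge n$ and $\eta\ge\frac1{2k}$, we claim that
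\begin{equation}\label{eq:fail}
 \log p<C_{\alpha/3}(hk+n\log k)\log\frac1\eta.
\end{equation}
Indeed, take $E$ as in (c). Lemma~\ref{lem:transfer}(i) gives $A$ with $|A|\ge\alpha p/3$ and $\kappa(A-A)^2\subset\Delta(E)$. If \eqref{eq:fail} were false, Proposition~\ref{prop:one}(ii) would give $k$ distinct elements $\kappa x^2t^{2i}$, at least $\beta k$ of them in $\Delta(E)$. This contradicts the choice of $E$.

If $\beta<1$, let $p$ tend to infinity through the primes modulo which $P$ has a root. Then \eqref{eq:fail} gives $h\gg_{\alpha,\beta}1$. Since $h$ is additive and nonnegative on nonzero integer polynomials, (a) follows.

If $\beta=1$ and $n$ is large, take $p$ from Lemma~\ref{lem:prime}. Then $n(\log k)^2=o(k)$, so \eqref{eq:fail} gives $h\gg_\alpha1/\log k\gg1/\log n$. Only finitely many $P$ of bounded degree have $h(P)<\log2$, so the last assertion follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:one}\textup{(i)}}\label{sec:i}

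A set $B\subset\F_p$ is \emph{dissociated} if $\sum_{b\in B}\epsilon_bb=0$ with $\epsilon_b\in\{0,\pm1\}$ forces every $\epsilon_b$ to vanish. Most of this section is spent showing that every $k$-term geometric progression with $k\le\log p$ has a dissociated subset of size $\gg k/\omega(k)$.

\subsection{Lattices of relations}

For a subgroup $N\subset\Z^k$, let $\det N$ be its covolume in its real span, with $\det\{0\}=1$. The number $(\det N)^2$ is a positive integer. For subgroups $N,\Lambda\subset\Z^k$, define
\[
 w(N)=k-\rank N+\log\det N\ge0,\qquad G(\Lambda)=\min_{N\subset\Lambda}w(N).
\]
The standard inequality $\det(N+N')\det(N\cap N')\le\det N\det N'$ (see \cite{Gra}) gives
\begin{equation}\label{eq:submod}
 w(N+N')+w(N\cap N')\le w(N)+w(N').
\end{equation}
So the sum of two minimizers in $\Lambda$ is a minimizer, and there is a largest one. We call it $N(\Lambda)$. It depends only on the Euclidean structure of $\Lambda$, and not on the ambient dimension.

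\begin{lemma}\label{lem:basic}
Let $\Lambda\subset\Z^k$ be a subgroup.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Lambda'\subset\Lambda$, then $N(\Lambda')\subset N(\Lambda)$.
\item Regarding $\Lambda\cap\Z^{k-1}$ as a subgroup of $\Z^{k-1}$, we have $G(\Lambda\cap\Z^{k-1})\le G(\Lambda)$.
\item If $\Lambda'\subset\Z^l$, then $G(\Lambda\times\Lambda')=G(\Lambda)+G(\Lambda')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $N=N(\Lambda)$ and $N'=N(\Lambda')$. Since $N\cap N'\subset\Lambda'$, we have $w(N\cap N')\ge w(N')$. By \eqref{eq:submod}, $w(N+N')\le w(N)$, and so $N+N'=N$.

Given $N\subset\Z^a\times\Z^b$, let $N_1$ be its intersection with the first factor and $N_2$ its projection to the second. Then $\rank N=\rank N_1+\rank N_2$ and $\det N\ge\det N_1\det N_2$. Hence $w(N)\ge w(N_1)+w(N_2)$, with equality when $N=N_1\times N_2$. This gives (ii) and (iii).
\end{proof}

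We quote two facts from the geometry of numbers. A lattice is \emph{stable} if it has determinant $1$ and all its sublattices have determinant at least $1$.
\begin{itemize}
\item Every lattice $\Lambda$ has a canonical filtration $\{0\}=\Lambda_0\subset\cdots\subset\Lambda_l=\Lambda$ by primitive sublattices. The projection of $\Lambda_i$ orthogonal to $\Lambda_{i-1}$ is a stable lattice dilated by some $\delta_i$, and $\delta_1<\cdots<\delta_l$. See \cite{Gra} or \cite[Section~2]{RS}.
\item A stable lattice of rank $r$ has covering radius $O(\sqrt r)$. Regev and Stephens-Davidowitz \cite[Section~6]{RS} deduced this from Bourgain's slicing conjecture, which Klartag and Lehec~\cite{KL} have since proved.
\end{itemize}

\begin{lemma}\label{lem:dissoc}
Let $v_1,\dots,v_k\in\F_p^\times$ be distinct, and let $\Lambda=\{z\in\Z^k:\sum z_iv_i=0\}$. Let $s$ be the largest size of a dissociated subset of $\{v_1,\dots,v_k\}$. Then $G(\Lambda)\le2s\log(Ck/s)$ for an absolute constant $C$.
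\end{lemma}

\begin{proof}
We first show that short integer vectors represent many classes modulo $\Lambda$. Take the canonical filtration of $\Lambda$, and let $k_i$ be the rank of the $i$th projected lattice. Let $K_i$ be its open Voronoi cell, dilated by $\min\{1,e/\delta_i\}$. Then $K_i$ has volume $\min\{\delta_i,e\}^{k_i}$ and lies in a ball of radius $O(\sqrt{k_i})$ about the origin.

The orthogonal product $K=\prod K_i\subset\R^k$ lies in a ball of radius $O(\sqrt k)$. If $j$ is the number of indices with $\delta_i\le e$, then
\[
 \operatorname{vol}K=e^{w(\Lambda_j)}\ge e^{G(\Lambda)}.
\]
Moreover, $K$ injects into $\R^k/\Lambda$. Indeed, a vector of $\Lambda_i\setminus\Lambda_{i-1}$ projects to a nonzero vector of the $i$th projected lattice, and no such vector lies in $K_i-K_i$.

For a suitable absolute integer $C_1$, the cubes $z+[0,1)^k$ with $z\in\Z^k$ and $\|z\|_1\le C_1k$ cover $K$. The image of such a cube in $\R^k/\Lambda$ has volume $1$ and depends only on the class of $z$. These vectors therefore represent at least $e^{G(\Lambda)}$ classes.

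We now bound the number of classes from above, following an idea of Eisenbrand and Shmonin~\cite{ES}. In each class, choose the lexicographically first vector $z$ of minimal $\ell^1$ norm. Suppose that a nonzero $\epsilon\in\Lambda\cap\{0,\pm1\}^k$ has support inside that of $z$. Then $\|z+\epsilon\|_1+\|z-\epsilon\|_1=2\|z\|_1$. Both $z+\epsilon$ and $z-\epsilon$ have minimal norm, and one of them precedes $z$, which is impossible. So $z$ has at most $s$ nonzero coordinates, and
\[
 e^{G(\Lambda)}\le\sum_{j\le s}2^j\binom kj\binom{C_1k}j\le\Bigl(\frac{ek}s\Bigr)^s\Bigl(\frac{2eC_1k}s\Bigr)^s.\qedhere
\]
\end{proof}

From now on we identify $\Z^j$ with the group $\Z[X]_{<j}$ of polynomials of degree less than $j$. For a nonzero element $t$ of any field, put
\[
 \Lambda_t(j)=\{F\in\Z[X]_{<j}:F(t)=0\},\qquad G_t(j)=G(\Lambda_t(j)).
\]
Since $\Lambda_t(i)+X^i\Lambda_t(j)\subset\Lambda_t(i+j)$, Lemma~\ref{lem:basic} shows that
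\begin{equation}\label{eq:subadd}
 G_t(j)\le G_t(i+j)\le G_t(i)+G_t(j).
\end{equation}

\subsection{Roots of unity}

Mahler measure gives no information about roots of unity. Their degree $\varphi(n)$ can also be as small as a constant times $n/\log\log n$. The next lemma shows that the determinant makes up for this.

\begin{lemma}\label{lem:cyclo}
If $\zeta\in\mathbb C$ is a primitive $n$th root of unity, then $G_\zeta(n)\gg n$.
\end{lemma}

\begin{proof}
Write $n=n_0n_1$, where $n_0$ is the product of the primes dividing $n$. The numbers $1,\zeta,\dots,\zeta^{n_1-1}$ are linearly independent over $\Q(\zeta^{n_1})$. After a permutation of coordinates, $\Lambda_\zeta(n)$ is thus a product of $n_1$ copies of $\Lambda_{\zeta^{n_1}}(n_0)$. By Lemma~\ref{lem:basic}(iii), we may assume that $n$ is squarefree.

Identify $\Z^n$ with $R=\Z[X]/(X^n-1)$. Multiplication by $X$ is an isometry of $\Lambda_\zeta(n)$, so it preserves $N=N(\Lambda_\zeta(n))$. The rational span of $N$ is therefore an ideal. It is generated by a product of cyclotomic polynomials $Q=\prod_{a\in S}\Phi_a$, where $S$ is a set of divisors of $n$ and $n\in S$. Put $P=(X^n-1)/Q$.

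The lattice $N$ has finite index in $QR$. The primitive lattices $QR$ and $PR$ are orthogonal complements in $\Z^n$, by Parseval's identity. Their determinants are thus equal, with product $[R:QR+PR]=|\Res(P,Q)|$. Hence
\[
 G_\zeta(n)\ge\deg Q+\tfrac12\log|\Res(P,Q)|.
\]
Call $(a,\ell)$ a \emph{crossing} if $\ell$ is prime, $a\notin S$, and $a\ell\in S$. We have $\Phi_{a\ell}\equiv\Phi_a^{\ell-1}\pmod\ell$, so $\ell^{\varphi(a)}$ divides $\Res(\Phi_a,\Phi_{a\ell})$. By multiplicativity of the resultant,
\begin{equation}\label{eq:cut}
 G_\zeta(n)\ge\sum_{b\in S}\varphi(b)+\frac12\sum_{(a,\ell)\text{ crossing}}\varphi(a)\log\ell.
\end{equation}

Given a divisor $b\notin S$ of $n$, multiply it by the primes dividing $n/b$, one at a time in increasing order. We end at $n\in S$, so some step $a\mapsto a\ell$ is a crossing. Assign $b$ to one such crossing.

Let $n_\ell$ be the product of the primes below $\ell$ that divide $n$. If $b$ is assigned to $(a,\ell)$, then $n_\ell\mid a$ and $b=(a/n_\ell)b'$ for some $b'\mid n_\ell$. The sum of $\varphi(b)$ over these $b$ is at most
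\[
 \varphi(a/n_\ell)\,n_\ell=\varphi(a)\frac{n_\ell}{\varphi(n_\ell)}\ll\varphi(a)\log\ell,
\]
by Mertens' theorem. Now \eqref{eq:cut} gives $G_\zeta(n)\gg\sum_{b\mid n}\varphi(b)=n$.
\end{proof}

\subsection{The relations of a geometric progression}

\begin{lemma}\label{lem:gp}
If $t\in\F_p^\times$ has order at least $k$, then $G_t(k)\gg\min\{\lambda(k)k,\log p\}$.
\end{lemma}

\begin{proof}
Write $N_j=N(\Lambda_t(j))$, and let $V_j$ be its rational span. If $N_k=\{0\}$, then $G_t(k)=k$ and we are done. Assume otherwise.

Both $\Lambda_t(j)$ and its isometric copy $X\Lambda_t(j)$ lie in $\Lambda_t(j+1)$. By Lemma~\ref{lem:basic}(i),
\[
 V_j+XV_j\subset V_{j+1}.
\]
A nonzero finite-dimensional space $V$ of polynomials satisfies $\dim(V+XV)\ge\dim V+1$. So, for $j\ge k$, the numbers $j-\dim V_j$ are nonincreasing and lie in $\{0,\dots,k-1\}$. Two consecutive ones among the first $k+1$ must agree. We can therefore fix $j$ with
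\[
 k\le j<2k,\qquad\dim(V_j+XV_j)=\dim V_j+1.
\]

Any space $V$ of dimension $r\ge1$ with $\dim(V+XV)=r+1$ has the form $Q\cdot\Q[X]_{<r}$. This is clear for $r=1$. For $r\ge2$, the space $U=\{F\in V:XF\in V\}$ has dimension $r-1$. Since $U+XU\subset V$, we get $U+XU=V$, and induction applies to $U$.

Thus $V_j=Q\cdot\Q[X]_{<r}$, where we take $Q\in\Z[X]$ primitive. Here $\deg Q\le j-r<k$. By Gauss's lemma, $N_j$ has finite index in $Q\cdot\Z[X]_{<r}$. There are three cases.

\emph{Case 1: $Q(t)\ne0$.} Then $N_j\subset Q\cdot\Lambda_t(r)$, which has index $p$ in $Q\cdot\Z[X]_{<r}$. Hence $G_t(j)\ge\log\det N_j\ge\log p$.

\emph{Case 2: $h(Q)>0$.} The distance from $X^iQ$ to the span of $Q,\dots,X^{i-1}Q$ equals $\|QF\|_2$ for some monic real polynomial $F$. By Landau's inequality, this is at least $e^{h(QF)}\ge e^{h(Q)}$. So $\log\det N_j\ge rh(Q)$, and
\[
 G_t(j)\ge j-r+r\lambda(k)\ge\lambda(k)k.
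\]

\emph{Case 3: $Q(t)=0$ and $h(Q)=0$.} By Kronecker's theorem, $Q$ has a cyclotomic factor $\Phi_n$ with $\Phi_n(t)=0$. Then $t^n=1$, so $n\ge k$. Let $\zeta$ be a complex root of $\Phi_n$. Since $N_j\subset\Lambda_\zeta(j)$, Lemma~\ref{lem:cyclo} and \eqref{eq:subadd} give
\[
 G_t(j)\ge G_\zeta(j)\ge G_\zeta(k)\ge\frac{G_\zeta(n)}{\lceil n/k\rceil}\gg k.
\]

In each case the lemma follows from $G_t(j)\le2G_t(k)$.
\end{proof}

\subsection{A random Bohr set}\label{sec:bohr}

\begin{proof}[Proof of Proposition~\ref{prop:one}\textup{(i)}]
Let $t$ have order at least $k$, and let $\{t^i:i\in B\}$ be a largest dissociated subset of $\{1,t,\dots,t^{k-1}\}$. As $k\le\log p$, Lemmas~\ref{lem:dissoc} and~\ref{lem:gp} show that $u=|B|/k$ satisfies $u\log(C/u)\gg\lambda(k)$. This first gives $u\gg\lambda(k)^2$, and then $u\gg1/\omega(k)$. Thus
\[
 |B|\ge s:=\frac{ck}{\omega(k)}
\]
for an absolute $c>0$. Note that $s\le k\le\log p$.

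Let $x\ne0$, and let $I\subset\{0,\dots,k-1\}$ have at least $\gamma k$ elements. Since $\sum_{|a|<k}|(B+a)\cap I|=|B||I|$, some translate of $B$ meets $I$ in at least $\gamma s/2$ points. Dilates of dissociated sets are dissociated. So $\{xt^i:i\in I\}$ has a dissociated subset $D$ with $|D|\ge\gamma s/2$.

For a uniformly random $\theta\in\F_p$, the nonnegative product $\prod_{v\in D}(1+\cos(2\pi\theta v/p))$ has mean $1$. It follows that
\begin{equation}\label{eq:riesz}
 \Pr\Bigl(\|\theta xt^i/p\|\le\tfrac16\text{ for all }i\in I\Bigr)\le(2/3)^{|D|}\le(2/3)^{\gamma s/2}.
\end{equation}
Choose $\theta_1,\dots,\theta_L$ independently, where $L=\lceil16\log p/(\gamma s)\rceil$. The probability that all of them satisfy the event in \eqref{eq:riesz} is at most $(2/3)^{8\log p}<p^{-3}$. There are at most $p^22^k\le p^3$ triples $(x,t,I)$. We may therefore fix the frequencies so that every $k$-term geometric progression has fewer than $\gamma k$ terms in
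\[
 U=\{v\in\F_p:\|\theta_lv/p\|\le\tfrac16\text{ for }1\le l\le L\}.
\]
Divide $(\R/\Z)^L$ into $6^L$ cubes of side $\frac16$. One of them contains $(\theta_la/p)_{l\le L}$ for at least $6^{-L}p$ elements $a\in\F_p$. These elements form a set $A$ with $A-A\subset U$. Since $L\le17\log p/(\gamma s)$, it has the required size.
\end{proof}

\section{Proof of Proposition~\ref{prop:one}\textup{(ii)}}\label{sec:ii}

Let $P,n,h,t$ be as in the statement. If $t^a=1$ with $1\le a\le2k$, then $p$ divides the nonzero integer $\Res(P,X^a-1)$, whose absolute value is at most $2^ne^{2kh}$. This contradicts \eqref{eq:hyp} when $C_\alpha\ge3$. It remains to find $x$.

\subsection{Bohr sets along a progression}

For a nonempty $\Gamma\subset\F_p$, an integer $K\ge n$, and $\rho>0$, define
\[
 B(\Gamma,K,\rho)=\{x\in\F_p:\|\theta t^ix/p\|\le\rho\text{ for all }\theta\in\Gamma,\ |i|\le K\}.
\]
When $h$ is small, this set is much larger than the number of conditions suggests.

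\begin{lemma}\label{lem:bohrsize}
Let $u=2K+1$ and $0<\rho,\delta\le1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|B(\Gamma,K,\rho)|\ge p\,\bigl(e^{hu}(2u/\rho)^n\bigr)^{-|\Gamma|}$.
\item Put $T=\lceil3u|\Gamma|/\delta\rceil$ and $\sigma=\rho/(2T)$. There is $\rho'\in[\rho/2,\rho]$ such that
\[
 |B(\Gamma,K,\rho'+\sigma)|\le(1+\delta)|B(\Gamma,K,\rho')|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W\subset\Z^u$ be the lattice of integer sequences satisfying the linear recurrence with characteristic polynomial $P$. As $P$ is monic, the first $n$ terms can be prescribed freely. Let $\tau_1,\dots,\tau_n$ be the complex roots of $P$. Let $V$ be the $u\times n$ matrix $(\tau_j^i)$, $0\le i<u$, and let $V_0$ consist of its first $n$ rows. Then $W=VV_0^{-1}\Z^n$ and $|\det V_0|^2=|\operatorname{disc}P|\ge1$. Hadamard's inequality gives
\[
 \det W\le\det(V^*V)^{1/2}\le u^{n/2}e^{hu}.
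\]
In the torus $Y=\R W/W$, take a maximal $\rho/2$-separated set. The open balls of radius $\rho/4$ about its points are disjoint. They are also embedded, since nonzero vectors of $W$ have length at least $1$. Each has volume at least $(\rho/(2\sqrt n))^n$. So $Y$ is covered by at most $e^{hu}(2u/\rho)^n$ balls of radius $\rho/2$.

For $y\in\F_p$, the sequence $(yt^i)_{|i|\le K}$ is the reduction of some $z\in W$. Let $\phi(y)$ be the class of $z/p$ in $Y$. If $\phi(y)$ and $\phi(y')$ lie in one ball of the cover, then $\|(y-y')t^i/p\|\le\rho$ for all $|i|\le K$. Classify $x\in\F_p$ by choosing, for each $\theta\in\Gamma$, a ball containing $\phi(\theta x)$. Differences within a class belong to $B(\Gamma,K,\rho)$, and the largest class gives (i).

(ii) Divide $[-\rho,\rho]$ into four equal intervals for each of the $u|\Gamma|$ conditions. Taking differences as before gives $|B(\Gamma,K,\rho)|\le4^{u|\Gamma|}|B(\Gamma,K,\rho/2)|$. Since $(1+\delta)^T>4^{u|\Gamma|}$, one of the radii $\rho/2+a\sigma$ with $0\le a<T$ has the stated property.
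\end{proof}

\subsection{The sampling argument}

\begin{proof}[Proof of Proposition~\ref{prop:one}\textup{(ii)}]
Write
\[
 f(x)=\frac{|A\cap(A+x)|}{|A|}=\sum_{\xi\in\F_p}c_\xi e_p(\xi x).
\]
Then $0\le f\le1$ and the support of $f$ is $A-A$. The coefficients form a probability measure $c$ on $\F_p$, with $c_0=|A|/p\ge\alpha$. Suppose for a contradiction that, for every $x\ne0$, we have $f(xt^i)=0$ for more than $\eta k$ indices $0\le i<k$.

Put $\varepsilon=\alpha/7$ and $J=2\lceil1/\varepsilon\rceil+1$. Choose an integer $L\ll_\alpha\log(1/\eta)$ with $2e^{-L\varepsilon^2/2}\le\varepsilon\eta/20$.

\emph{Step 1: a chain of Bohr sets.} Start with $\Gamma_1=\{1\}$ and $\sigma_0=\varepsilon/7$. For $j=1,\dots,J$, suppose that $\sigma_{j-1}$ and $\Gamma_j$ have been defined, with $|\Gamma_j|\le jL$. Apply Lemma~\ref{lem:bohrsize}(ii) with $K=jk$, $\rho=\sigma_{j-1}$, and $\delta=\varepsilon^2$. We obtain $\rho_j\in[\sigma_{j-1}/2,\sigma_{j-1}]$ and $\sigma_j\le\sigma_{j-1}$ such that
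\[
 B_j=B(\Gamma_j,jk,\rho_j),\qquad B_j^+=B(\Gamma_j,jk,\rho_j+\sigma_j)
\]
satisfy $|B_j^+|\le(1+\varepsilon^2)|B_j|$. As $L\ll_\alpha k$, we have $\sigma_j\gg_\alpha\sigma_{j-1}/k^2$, and so $\log(1/\rho_j)\ll_\alpha\log k$. By Lemma~\ref{lem:bohrsize}(i),
\[
 \log\frac p{|B_j|}\ll_\alpha(hk+n\log k)\log\frac1\eta.
\]
Thus \eqref{eq:hyp} gives $|B_j|\ge2$ if $C_\alpha$ is large enough.

At least half of the elements of $B_j$ are then nonzero. By averaging, there is $0\le i_j<k$ such that $f$ vanishes at $\eta|S_j|/2$ or more points of $S_j=t^{i_j}B_j$. Put $S_j^+=t^{i_j}B_j^+$.

Sample $\xi_1,\dots,\xi_L$ independently from $c$, and let $f_j(x)=\frac1L\sum_l\cos(2\pi\xi_lx/p)$. Its expectation is $f(x)$. By Hoeffding's inequality and $|S_j^+|\le2|S_j|$, we can fix the sample so that
\[
 Z_j=\{x\in S_j^+:|f(x)-f_j(x)|>\varepsilon\}
\]
has at most $\varepsilon\eta|S_j|/10$ elements. Set $\Gamma_{j+1}=\Gamma_j\cup\{\xi_1,\dots,\xi_L\}$. This completes the construction. Since $|i_{j+1}-i_j|<k$ and $\rho_{j+1}\le\sigma_j$, we have
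\begin{equation}\label{eq:nest}
 S_j+S_{j+1}\subset S_j^+\qquad(1\le j<J).
\end{equation}

\emph{Step 2: a small local average at every level.} Fix $j<J$. At most $|Z_j|/\varepsilon$ points $x$ satisfy $|(x+S_{j+1})\cap Z_j|>\varepsilon|S_{j+1}|$. Since $|Z_j|+|Z_j|/\varepsilon<\eta|S_j|/2$, there is $x_j\in S_j\setminus Z_j$ with
\[
 f(x_j)=0,\qquad|(x_j+S_{j+1})\cap Z_j|\le\varepsilon|S_{j+1}|.
\]
For $y\in S_{j+1}$, each frequency $\xi$ of $f_j$ satisfies $\|\xi y/p\|\le\varepsilon/7$. Hence $|f_j(x_j+y)-f_j(x_j)|\le\varepsilon$. By \eqref{eq:nest}, it follows that $f(x_j+y)\le3\varepsilon$ unless $x_j+y\in Z_j$. Consequently,
\begin{equation}\label{eq:small}
 \frac1{|S_{j+1}|}\sum_{y\in S_{j+1}}f(x_j+y)\le4\varepsilon.
\end{equation}

\emph{Step 3: a level where all local averages are large.} Define
\[
 \mu_j(\xi)=\frac1{|S_j|}\sum_{x\in S_j}e_p(\xi x),\qquad\Sigma_j=\{\xi:|\mu_j(\xi)|\ge\varepsilon\}.
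\]
For $y\in S_{j+1}$, the symmetric difference of $S_j$ and $S_j+y$ has size at most $2\varepsilon^2|S_j|$, by \eqref{eq:nest}. So $|\mu_j(\xi)|\,|e_p(\xi y)-1|\le2\varepsilon^2$, and
\begin{equation}\label{eq:spec}
 |e_p(\xi y)-1|\le2\varepsilon\qquad(\xi\in\Sigma_j,\ y\in S_{j+1}).
\end{equation}
Averaging over $y$ shows that $|\mu_{j+1}(\xi)-1|\le2\varepsilon$ on $\Sigma_j$. In particular, $\Sigma_j\subset\Sigma_{j+1}$. The $\lceil1/\varepsilon\rceil$ sets $\Sigma_{j+1}\setminus\Sigma_{j-1}$ with $j=2,4,\dots,J-1$ are therefore disjoint. Choose $j$ for which this set has $c$-measure at most $\varepsilon$.

The left side of \eqref{eq:small} equals
\[
 \sum_\xi c_\xi\,\mu_{j+1}(\xi)\,e_p(\xi x_j).
\]
If $\xi\in\Sigma_{j-1}$, both $\mu_{j+1}(\xi)$ and $e_p(\xi x_j)$ are within $2\varepsilon$ of $1$, by \eqref{eq:spec}. These terms have nonnegative real part, and the term $\xi=0$ is at least $\alpha$. The terms in $\Sigma_{j+1}\setminus\Sigma_{j-1}$ have total absolute value at most $\varepsilon$. So do the terms outside $\Sigma_{j+1}$. The sum is thus at least $\alpha-2\varepsilon=5\varepsilon$, contradicting \eqref{eq:small}.
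\end{proof}

\section{Further remarks}\label{sec:rem}

\subsection{Even dimensions}

Let $d=2m$. When $m$ is odd and $p\equiv3\pmod4$, the optimal exponent for three-term progressions was left open in \cite{PTX}. For long progressions the limiting exponent can be found. Placing $\F_p^{2m-1}$ in a coordinate hyperplane gives
\[
 M_{k,2m}(p)\ge p^{m-\frac{C(\log k)^3}k}\qquad(3\le k\le\log p).
\]
On the other hand, $|E|\ge p^m\log(2p)$ implies $|\Delta(E)|\gg p$ by \cite{PSTX}. Szemer\'edi's theorem~\cite{Sz}, applied to discrete logarithms, then gives $M_{k,2m}(p)\le p^m\log(2p)$ for fixed $k$ and large $p$. So, in every dimension and in both residue classes of $p$ modulo $4$, the threshold exponent tends to $\lceil d/2\rceil$ as $k\to\infty$.

\subsection{Sets close to the threshold for all distances}

Lemmas~\ref{lem:dissoc} and~\ref{lem:gp} do not require $k\le\log p$. For large $p$ and $k=\lceil(\log p)(\log\log p)^3\rceil$, they give dissociated subsets of size $\gg\log p/\log\log\log p$. Run the argument of Section~\ref{sec:bohr} with $I=\{0,\dots,k-1\}$ only, so that the union bound is over $p^2$ pairs. It then needs $O(\log\log\log p)$ frequencies. For odd $d$, we obtain sets of size at least
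\[
 \frac{p^{\frac{d+1}2}}{(\log\log p)^C}
\]
whose distance sets contain no geometric progression of length $(\log p)^{1+o(1)}$.

\subsection{Open questions}

\paragraph{Exact containment.}
We have not proved the full equivalence in Theorem~\ref{thm:lehmer} for $\beta=1$. The loss comes from the factor $\log(1/\eta)$ in \eqref{eq:hyp}.

\begin{question}
Does the bound $M_{\lfloor\log p\rfloor,1}(p)\gg p$ imply Lehmer's conjecture?
\end{question}

\paragraph{Arithmetic progressions.}
Any $k$ distinct elements of $\F_p$ include a dissociated set of size at least $\log_3k$. For fixed $\kappa$, at most $2^kp^2$ tuples $(u_i)$ make $(\kappa u_i^2)$ a $k$-term arithmetic progression. For odd $d$ and $3\le k\le\log p$, the argument of Section~\ref{sec:bohr} therefore gives sets of size $p^{\frac{d+1}2-\frac C{\log k}}$ whose distance sets contain no nontrivial $k$-term arithmetic progression. We do not know whether $1/\log k$ can be replaced by $k^{-1+o(1)}$ in this case.

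\end{document}
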